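\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ball}{\mathbb{D}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\SIM}{\operatorname{SIM}}
\newcommand{\bl}{\mathit{bl}}
\newcommand{\bw}{\mathit{bw}}

\title[Immersions of 2-complexes: a short proof]{A short proof of the
classification of immersions of 2-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The connected covers of a $CW$-complex are described by subgroups of its
fundamental group. Meakin and Szak\'acs showed that connected immersions into a
$2$-complex have a similar description by closed inverse submonoids of an
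inverse monoid. We give a short, self-contained proof of their theorem. The
vertices of the complex attached to a submonoid are its nonempty residuals, and
a single lifting criterion yields the immersion, its uniqueness and the role of
conjugacy. No finiteness assumption is needed. We also correct the last clause
of the theorem: for immersions into a complex with several vertices, the
conjugating element must lie in the loop monoid of that complex.
\end{abstract}

\maketitle

\section{Introduction}

The classification of covering spaces has two ingredients: every subgroup of
the fundamental group comes from a cover, and one pointed cover maps to another
exactly when its subgroup is the smaller one. We refer to Hatcher \cite{hatch}
for this theory and for the basic topology of $CW$-complexes.

An \emph{immersion} of $CW$-complexes is a continuous map that takes each open
cell onto an open cell of the same dimension and restricts to an embedding on
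some neighborhood of each point. Paths and cells need not lift along an
immersion, so the fundamental group no longer suffices. Meakin and Szak\'acs
\cite{MS} replaced it by an inverse monoid, the \emph{loop monoid}, and
classified connected immersions into a $2$-complex by closed inverse submonoids
\cite[Theorems 5.5 and 5.6]{MS}. (Numbers refer to the arXiv version.) Their
proof converts complexes into auxiliary labeled graphs, invokes Schein's theory
of $\omega$-cosets \cite{schein} to build a coset graph and a coset complex,
and then transfers maps of graphs back to maps of complexes.

We keep their basic idea, that a loop monoid is the stabilizer of a vertex, and
shorten the rest in three ways. First, we replace $\omega$-cosets by the
residuals $\{n: mn\in H\}$ of the submonoid $H$. That the monoid acts on these
is automatic, and one inequality shows that it acts by partial injections.
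Second, we work with characteristic maps and use no auxiliary graph. To see
that the resulting map is an immersion we write down a local left inverse,
which follows a cell where that cell lifts and collapses it radially where it
does not. Third, all statements about maps are read off from one lifting
criterion, as for covers. No result of \cite{MS} or \cite{schein} is assumed.

Section 2 contains the algebra and Section 3 the topology. The classification
is proved in Section 4 (Theorems \ref{premain} and \ref{main}). There we also
recover the finiteness theorem of \cite{MS} (Theorem \ref{alg}), without direct
limits of automata. Section 5 treats arbitrary attaching maps and explains a
necessary correction. The last sentence of \cite[Theorem 5.6]{MS} tests
equivalence of immersions by conjugacy in the ambient monoid. This is right for
immersions into the one-vertex complex that supplies the labels, but false for
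other targets (Example \ref{counter}). Theorem \ref{main}(c) shows what ambient
conjugacy does classify and gives the criterion for every target.

For graphs the classification is due to Margolis and Meakin \cite{MM}, building
on Stallings \cite{stall}. Meakin and Szak\'acs later treated
$\Delta$-complexes \cite{MS2}, again using $\omega$-cosets, and phrased the
result in terms of submonoids of the loop monoid. In that paper maps are
assumed to commute with characteristic maps, and combinatorial immersions are
shown to be local embeddings in the locally compact case. Several of our
ingredients are old. Residuals are the states of the Myhill--Nerode automaton
\cite{HU}, and sets whose residuals are equal or disjoint are Dubreil's strong
subsets \cite{dubreil}. The coset automaton is known to be minimal
\cite[Lemma 3.1]{AG}, so residuals give Schein's action by a shorter route. The
lifting criterion has counterparts for actions \cite[Theorem 2.9]{LMS} and for
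graphs \cite[Proposition 2.1]{GM}, and our radial neighborhoods are of the kind
used in \cite[Appendix]{hatch}.

\section{Inverse monoids and closed inverse submonoids}

Let $M$ be an inverse monoid; see \cite{law} for the elementary theory. Its
natural partial order satisfies $aeb\le ab$ for every idempotent $e$. An
inverse submonoid $H$ is \emph{closed} if $m\ge h\in H$ implies $m\in H$. An
element $m$ \emph{conjugates} $H$ to $K$ if $m^{-1}Hm\subseteq K$ and
$mKm^{-1}\subseteq H$.

An \emph{action} of $M$ on a set $Q$ is a monoid homomorphism from $M$ to the
monoid $\SIM(Q)$ of partial injections of $Q$, written on the right. It
preserves inverses and order, and idempotents act as partial identities. It is
\emph{transitive} if each point can be sent to each other point. For the
stabilizer $\Stab(q)=\{m: qm=q\}$ we have
\begin{equation}\label{key}
mn^{-1}\in\Stab(q)\iff qm\text{ and }qn\text{ are defined and equal.}
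\end{equation}
The next two statements are classical; see \cite{schein} and
\cite[Section 2]{LMS}.

\begin{Lem}\label{residual}
The closed inverse submonoids of $M$ are exactly the stabilizers of points in
transitive actions.
\end{Lem}

\begin{proof}
A stabilizer is an inverse submonoid, and it is closed because a larger element
acts as an extension of a smaller one.

Conversely, let $H$ be a closed inverse submonoid. For $Y\subseteq M$ put
$Y\cdot m=\{n: mn\in Y\}$. Then $Y\cdot 1=Y$, $(Y\cdot m)\cdot m'=Y\cdot mm'$
and $\emptyset\cdot m=\emptyset$. Reading $\emptyset$ as ``undefined'', we
obtain a representation of $M$ by partial maps on the set $Q$ of nonempty
\emph{residuals} $H\cdot m$.

Two residuals that meet are equal, since $mn,\,m'n,\,mk\in H$ implies
\[
m'k\ \ge\ (m'n)(mn)^{-1}(mk)\in H .
\]
So the partial maps are injective: if $n\in Y\cdot s=Y'\cdot s$, then
$sn\in Y\cap Y'$. For the same reason $H\cdot m=H$ if and only if
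$1\in H\cdot m$, that is, $m\in H$. Thus $H$ is the stabilizer of the point
$H$, whose orbit is $Q$.
\end{proof}

\begin{Lem}\label{conj}
Let $H=\Stab(q)$ in some action, and let $K$ be a closed inverse submonoid.
Then $m$ conjugates $H$ to $K$ if and only if $qm$ is defined and
$K=\Stab(qm)$.
\end{Lem}

\begin{proof}
If $qm$ is defined, then $\Stab(qm)=\{n: mnm^{-1}\in H\}$ by \eqref{key}. For
$K=\Stab(qm)$ this gives $mKm^{-1}\subseteq H$, and the other inclusion follows
by symmetry, as $q=(qm)m^{-1}$. Conversely, suppose that $m$ conjugates $H$ to
$K$. Then $mm^{-1}\in H$, so $qm$ is defined, and $K\subseteq\Stab(qm)$. If
$n\in\Stab(qm)$, then $n\ge m^{-1}(mnm^{-1})m\in K$, so $n\in K$.
\end{proof}

\section{Immersions of 2-complexes}

A \emph{$2$-complex} is a connected $CW$-complex of dimension at most $2$.
Cells are open. A \emph{characteristic map} of an $n$-cell $c$ of $\cC$ is a
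continuous map $\chi_c\colon\ball^n\to\cC$ from the closed unit ball that takes
the interior homeomorphically onto $c$ and takes $S^{n-1}$ into the skeleton
$\cC^{n-1}$. For any choice of these maps, $\cC^n$ is the quotient of the
disjoint union of $\cC^{n-1}$ and the balls \cite[Proposition A.2]{hatch}.
Hence a map defined on an open subset of $\cC^n$ is continuous if it is
continuous on $\cC^{n-1}$ and on each ball, wherever it is defined there.

We shall often use \emph{uniqueness of lifts}: if $f$ is an immersion and $g,h$
are continuous maps on a connected space with $fg=fh$, then $g$ and $h$ agree
everywhere or nowhere. Indeed, the set where they agree is closed, and it is
open by local injectivity.

\begin{Lem}\label{cells}
Let $f\colon\cD\to\cC$ be an immersion, $c$ an $n$-cell of $\cD$, and $\chi$ a
characteristic map of $f(c)$. Then $c$ has a unique characteristic map $\chi_c$
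with $f\chi_c=\chi$.
\end{Lem}

\begin{proof}
The map $c\to f(c)$ is a local homeomorphism by invariance of domain. It is
proper because $\overline c$ is compact and $f(\overline c\setminus c)$ misses
$f(c)$. So it is a covering of an open ball, hence a homeomorphism. This forces
$\chi_c=(f|_c)^{-1}\chi$ on the interior of $\ball^n$.

For $z\in S^{n-1}$, let $W_j$ be the convex set of interior points within $1/j$
of $z$. The closures of the sets $\chi_c(W_j)$ form a decreasing sequence of
nonempty compact connected sets. Their intersection is therefore nonempty and
connected. It lies in the discrete fiber $f^{-1}(\chi(z))$, so it is one point,
and by compactness this point is the limit of $\chi_c$ at $z$. As $\overline c$
is a regular space, these limits extend $\chi_c$ continuously to $\ball^n$.
Finally, $\chi_c(S^{n-1})\subseteq f^{-1}(\cC^{n-1})=\cD^{n-1}$.
\end{proof}

\begin{Lem}\label{local}
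Let $f\colon\cD\to\cC$ be a continuous map of finite-dimensional $CW$-complexes
that takes each cell $c$ onto a cell of the same dimension, with
$f\chi_c=\chi_{f(c)}$. If the characteristic maps of distinct cells with the
same image agree nowhere, then $f$ is an immersion.
\end{Lem}

\begin{proof}
Let $y$ lie in a $k$-cell of $\cD$. For each $n\ge k$ we find an open set
$V\subseteq\cC^n$, an open and closed subset $U$ of $f^{-1}(V)$ containing $y$,
and a continuous map $g\colon V\to U$ with $gf=\mathrm{id}$ on $U$. For large
$n$, this shows that $f$ embeds the open neighborhood $U$ of $y$. For $n=k$,
take $U$ to be the cell of $y$, with $V=f(U)$ and $g=(f|_U)^{-1}$.

Suppose that $U,V,g$ are given for $n-1$. In both complexes, delete the centers
of the $n$-cells from the $n$-skeleton, and let $r$ be the radial retraction of
the rest onto the $(n-1)$-skeleton. Put $U'=r^{-1}(U)$ and $V'=r^{-1}(V)$.
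Since $fr=rf$, the set $U'$ is open and closed in $f^{-1}(V')$.

For an $n$-cell $e$ of $\cC$, the set $\chi_e^{-1}(V')$ is the disjoint union
of the open sectors $\{tz: 0<t\le1,\ z\in J\}$, where $J$ runs over the
components of $S^{n-1}\cap\chi_e^{-1}(V)$. If $f(c)=e$, the connected set
$\chi_c(J)\subseteq f^{-1}(V)$ either lies in $U$ or misses $U$. When it lies
in $U$ we have $\chi_c=g\chi_e$ on $J$, so by hypothesis this happens for at
most one $c$. Extend $g$ to $g'\colon V'\to U'$ by setting, on the sector over
$J$,
\[
g'(\chi_e(tz))=
\begin{cases}
\chi_c(tz) & \text{if $f(c)=e$ and $\chi_c(J)\subseteq U$},\\
g(\chi_e(z)) & \text{if there is no such $c$}.
\end{cases}
\]
Both formulas agree with $g$ at $t=1$, so $g'$ is well defined and continuous.
Every point of $U'\setminus U$ has the form $\chi_c(tz)$ with $\chi_c(z)\in U$,
and the first formula shows that $g'f$ fixes it.
\end{proof}

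We now recall the labelings of \cite{MS}. Fix a $2$-complex $B=B_{X,P}$ with
one vertex, edge set $X$ and set of $2$-cells $P$, and fix its characteristic
maps. Let $z_0$ be the point $-1$ of $S^0$ or $(-1,0)$ of $S^1$. As in
\cite{MS}, the attaching map of each $\rho\in P$ is a loop based at the vertex,
read from $z_0$. Its \emph{boundary label} $\bl(\rho)\in(X\cup X^{-1})^*$ is
the word spelled by the edge path along which it runs; this word may be empty
or unreduced. We use only the following evident property, which
Remark \ref{wild} secures even for loops that do not follow an edge path.
\begin{itemize}
\item[(B)] If $\Gamma\to B^1$ is an immersion of graphs and $q$ is a vertex of
$\Gamma$, the attaching map of $\rho$ lifts to a loop at $q$ if and only if
$\bl(\rho)$ labels a closed edge path at $q$.
\end{itemize}

A \emph{labeled complex} is a $2$-complex $\cC$ with an immersion
$\lambda_\cC\colon\cC\to B$. (To label a complex whose attaching maps are based
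at vertices, identify all its vertices and apply Lemma \ref{local}.) We give
each cell the characteristic map that Lemma \ref{cells} lifts from $B$. An edge
or $2$-cell $c$ then has a \emph{label} $\lambda_\cC(c)\in X\cup P$ and a
\emph{root} $\chi_c(z_0)$, which for an edge is its initial vertex. By
uniqueness of lifts, a cell is determined by its label and its root, and an
edge also by its label and its terminal vertex. By (B), a $2$-cell $c$ labeled
$\rho$ has a closed \emph{boundary walk} $\bw(c)$ at its root, labeled
$\bl(\rho)$.

An immersion $f\colon\cD\to\cC$ \emph{respects the labeling} if
$\lambda_\cC f=\lambda_\cD$. Every immersion of a $2$-complex $\cD$ into $\cC$
does so once $\cD$ is labeled by $\lambda_\cC f$. From now on, immersions and
isomorphisms between labeled complexes respect the labeling. Two immersions
$f_i\colon\cD_i\to\cC$ are \emph{equivalent} if $f_1g=f_2$ for some isomorphism
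$g\colon\cD_2\to\cD_1$.

\section{Classification of immersions}

The inverse monoid of \cite{MS} is
\[
M=M_{X,P}=\mathrm{Inv}\langle X\cup P\mid \rho^2=\rho,\
\rho=\rho\,\bl(\rho)\ \ (\rho\in P)\rangle .
\]
It acts on the vertices of every labeled complex $\cC$. A letter $x\in X$ sends
the initial vertex of each edge labeled $x$ to its terminal vertex, and
$\rho\in P$ acts as the identity on the set of roots of the $2$-cells labeled
$\rho$. These are partial injections, and the relations hold because boundary
walks are closed. The action is transitive because $\cC^1$ is connected.

A \emph{path} in $\cC$ is a sequence of consecutive steps, each of which is an
edge crossed in either direction, or a $2$-cell regarded as a self-inverse loop
at its root. A word $w$ over $A=X\cup X^{-1}\cup P$ labels a path from $v$
exactly when $vw$ is defined, and that path is unique and ends at $vw$. Let
$\sim$ be the congruence on paths generated by
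\begin{equation}\label{rel}
p\sim pp^{-1}p,\qquad pp^{-1}qq^{-1}\sim qq^{-1}pp^{-1},\qquad
c\sim cc,\qquad c\sim c\,\bw(c),
\end{equation}
where $p,q$ are paths with the same initial vertex and $c$ is a $2$-cell. The
\emph{loop monoid} $L(\cC,v)$ consists of the classes of closed paths at $v$.
For $\cC=B$, paths are words and \eqref{rel} is the standard monoid
presentation of $M$ on $A$, since $\rho^{-1}=\rho$ in $M$.

\begin{Prop}\label{loop}
Taking labels is an isomorphism from $L(\cC,v)$ onto $\Stab(v)$.
\end{Prop}

\begin{proof}
It is a well-defined surjective homomorphism by the preceding remarks. Suppose
that two closed paths at $v$ have labels that are equal in $M$. These labels
are joined by a chain of substitutions using the relations \eqref{rel} for $B$.
All words in the chain act in the same way, so each labels a unique path from
$v$. By that uniqueness, consecutive paths differ by the corresponding relation
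\eqref{rel} for $\cC$.
\end{proof}

We identify $L(\cC,v)$ with $\Stab(v)\subseteq M$.

\begin{Prop}\label{realize}
Every transitive action of $M$ on a nonempty set $Q$ is the action on the
vertices of a labeled complex.
\end{Prop}

\begin{proof}
Take $Q$ as vertex set. For $x\in X$, attach an edge from $q$ to $qx$ whenever
$qx$ is defined, and map it to the edge $x$ of $B$. The resulting graph is
connected, because the action is transitive and each $\rho\in P$ acts as a
partial identity. It immerses in $B^1$ by Lemma \ref{local}, because each $x$
acts injectively.

If $q\rho$ is defined, then $q\,\bl(\rho)=q\rho\,\bl(\rho)=q\rho=q$. By (B), the
attaching map of $\rho$ lifts to a loop at $q$. Attach a $2$-cell along this
loop and map it to $\rho$. The loops for different $q$ differ at $z_0$, hence
everywhere, so Lemma \ref{local} applies again. The labeled complex so obtained
has the given action.
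\end{proof}

\begin{Prop}[Lifting criterion]\label{lift}
Let $u$ and $v$ be vertices of labeled complexes $\cD$ and $\cC$. An immersion
$f\colon\cD\to\cC$ with $f(u)=v$ exists if and only if
$L(\cD,u)\subseteq L(\cC,v)$. It is unique, and $f(um)=vm$ whenever $um$ is
defined. It is an isomorphism if and only if $L(\cD,u)=L(\cC,v)$.
\end{Prop}

\begin{proof}
Since $\lambda_\cC f=\lambda_\cD$, there is at most one such $f$ by uniqueness
of lifts. If $f$ exists, then $f\chi_c$ and $\chi_{f(c)}$ lift the same map to
$B$ and agree on the interior of the ball, so they are equal. Thus $f$ takes
paths to paths with the same label. This gives $f(um)=vm$ and the inclusion.

Conversely, assume the inclusion. If $um$ and $un$ are defined and equal, then
so are $vm$ and $vn$, by \eqref{key}. Hence $f(um)=vm$ defines $f$ on all
vertices, and $f(qs)=f(q)s$ whenever $qs$ is defined. For each cell $c$ of
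$\cD$ with label $s$ and root $q$, there is therefore a cell $c'$ of $\cC$ with
label $s$ and root $f(q)$. Extend $f$ by $f\chi_c=\chi_{c'}$, first over edges
and then over $2$-cells. This is consistent at the ends of an edge because
$f(qs)=f(q)s$. It is consistent on the boundary of a $2$-cell because there
$f\chi_c$ and $\chi_{c'}$ lift the same loop and agree at $z_0$. So $f$ is
continuous, takes cells onto cells, and satisfies $\lambda_\cC f=\lambda_\cD$.
It is an embedding on every set on which $\lambda_\cD$ is one, so it is an
immersion.

Finally, the loop monoids are equal exactly when there are pointed immersions
in both directions, and these are mutually inverse by uniqueness.
\end{proof}

The next two theorems are \cite[Theorems 5.5 and 5.6]{MS}, with the last clause
corrected.

\begin{Thm}\label{premain}
The loop monoids of a labeled complex are closed inverse submonoids of $M$, and
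they make up exactly one conjugacy class. Conversely, every closed inverse
submonoid $H$ of $M$ equals $L(\cD_H,u_H)$ for some labeled complex $\cD_H$ and
vertex $u_H$. The pair $(\cD_H,u_H)$ is unique up to isomorphism, and so the
immersion $\cD_H\to B$ is unique up to equivalence.
\end{Thm}

\begin{proof}
The loop monoids are the stabilizers in a transitive action, so the first
sentence follows from Lemmas \ref{residual} and \ref{conj}. Existence follows
from Lemma \ref{residual} and Proposition \ref{realize}, and uniqueness from
Proposition \ref{lift}.
\end{proof}

\begin{Thm}\label{main}
Let $v$ be a vertex of a labeled complex $\cC$, and let $H$ and $K$ be closed
inverse submonoids of $M$ contained in $L(\cC,v)$.
\begin{enumerate}
\item[(a)] Every immersion $f\colon\cD\to\cC$ with $f(u)=v$ induces an
embedding of $L(\cD,u)$ into $L(\cC,v)$, with closed image.
\item[(b)] There is an immersion $f_H\colon\cD_H\to\cC$ with $f_H(u_H)=v$.
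Every immersion $f\colon\cD\to\cC$ with $f(u)=v$ and $L(\cD,u)=H$ for some
vertex $u$ is equivalent to $f_H$.
\item[(c)] The labeled complexes $\cD_H$ and $\cD_K$ are isomorphic, that is,
their immersions into $B$ are equivalent, if and only if $H$ and $K$ are
conjugate in $M$. The immersions $f_H$ and $f_K$ are equivalent if and only if
$H$ and $K$ are conjugate by an element of $L(\cC,v)$.
\end{enumerate}
\end{Thm}

\begin{proof}
(a) As $f$ preserves labels of paths, the induced map is the inclusion of one
stabilizer in the other.

(b) Proposition \ref{lift} gives $f_H$, and also an isomorphism
$g\colon\cD\to\cD_H$ with $g(u)=u_H$. Both $f_Hg$ and $f$ send $u$ to $v$, so
they are equal.

(c) By Lemma \ref{conj} and Proposition \ref{lift}, an element $m$ conjugates
$H$ to $K$ exactly when there is an isomorphism $g\colon\cD_K\to\cD_H$ with
$g(u_K)=u_Hm$. By transitivity, every isomorphism arises from some $m$. This
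proves the first statement. For such $g$ and $m$ we have $f_Hg(u_K)=vm$. So
$f_Hg=f_K$ if and only if $vm=v$, which proves the second.
\end{proof}

This completes the classification. The third main result of that paper,
\cite[Theorem 5.7]{MS}, now follows from Stallings' folding \cite{stall}, in
the manner of Stephen \cite{stephen}.

\begin{Thm}\label{alg}
Let $X$ and $P$ be finite.
\begin{enumerate}
\item[(a)] If $H$ is the closed inverse submonoid of $M$ generated by a finite
set $Y$ of words, then $\cD_H$ is finite and can be constructed from $Y$.
\item[(b)] The Sch\"utzenberger graphs of $M$ are finite and constructible, and
$M$ has decidable word problem.
\end{enumerate}
\end{Thm}

\begin{proof}
(a) At a vertex $q$, draw a closed path spelling each word of $Y$, drawing each
letter $\rho\in P$ as a loop. At each such loop add a closed path spelling
$\bl(\rho)$. Then repeatedly identify two edges that have the same label and
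the same initial or the same terminal vertex. The process stops, and the final
graph defines a transitive action of $M$ on a finite set. Here
$Y\subseteq\Stab(q)$, so $H\subseteq\Stab(q)$.

Since $Y$ fixes $u_H$, the initial graph maps to $\cD_H$, preserving labels,
with $q$ going to $u_H$ and the $\rho$-loops going to $2$-cells. A cell of
$\cD_H$ is determined by its label and either end, so this map survives each
identification. Hence $\Stab(q)\subseteq H$, and Proposition \ref{realize}
turns the action into $\cD_H$.

(b) Let $w$ be a word and $e=ww^{-1}$. The Sch\"utzenberger graph of $w$ is the
graph of the orbit $\{r: rr^{-1}=e\}$ of $e$ in the Wagner--Preston action
\cite{law}, in which $m$ sends $r$ to $rm$ whenever $rmm^{-1}=r$. The
stabilizer of $e$ is $\{m: m\ge e\}$, the closed inverse submonoid generated by
$e$. By Propositions \ref{realize} and \ref{lift} this stabilizer determines
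the orbit, so (a) constructs the graph. Finally, $w\le w'$ if and only if
$w'w^{-1}\ge e$, which can be read off from the graph.
\end{proof}

\section{Examples and special cases}

When $P=\emptyset$, the monoid $M$ is the free inverse monoid on $X$, and
Theorems \ref{premain} and \ref{main} give the classification of graph
immersions in \cite{MM}. The two kinds of conjugacy in Theorem \ref{main}(c)
agree when $\cC=B$, but in general they differ even for graphs.

\begin{Ex}\label{counter}
Let $X=\{a\}$ and $P=\emptyset$, and let $\cC$ be the graph
\[
\bullet\xrightarrow{\ a\ } v\xrightarrow{\ a\ }\bullet\,.
\]
The inclusions of its two closed edges are immersions. Their loop monoids at
$v$ are $H=\{1,aa^{-1}\}$ and $K=\{1,a^{-1}a\}$. The element $a$ conjugates $H$
to $K$ in $M$, and indeed $\cD_H\cong\cD_K$. But $f_H$ and $f_K$ have different
images, so they are not equivalent. Thus the last sentence of
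\cite[Theorem 5.6]{MS} fails as printed for immersions into $\cC$.
\end{Ex}

\begin{Rem}\label{wild}
An arbitrary attaching loop may turn back inside an edge, even infinitely
often. A word $\bl(\rho)$ with property (B) still exists, by an argument with
Munn trees \cite{munn}, so all our results apply. Lift the loop to a path
$\gamma$ in the universal covering tree $T$ of $B^1$. The smallest subcomplex
$T_\rho$ containing $\gamma$ is a finite tree. Let $\bl(\rho)$ be the label of
an edge path that has the same ends as $\gamma$ and has image $T_\rho$.

Given $\Gamma$ and $q$ as in (B), attach trees to $\Gamma$ to make it a cover
$\widehat\Gamma$ of $B^1$. Let $\pi\colon T\to\widehat\Gamma$ be the map over
$B^1$ that sends the start of $\gamma$ to $q$. Since $\pi^{-1}(\Gamma)$ is a
subcomplex, each of the two conditions in (B) says that
$\pi(T_\rho)\subseteq\Gamma$ and that $\pi$ sends the end of $\gamma$ to $q$.
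\end{Rem}

\end{document}
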